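# Collapse of Dimensionality in the Ground States of Directional Pair Potentials: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martis, Marcotte, Stillinger and Torquato found numerically that ground states of the "two-circle" potential develop voids and collapse onto filaments as the fraction $\chi$ of constrained degrees of freedom grows. We prove such a collapse for every periodic ground state and every ergodic ground-state ensemble in infinite volume. Let $K$ be the radius of the circles and $\rho$ the density. For $\chi>4$, all particles lie on the zero set of a function of bandwidth at most $K/\chi$. As $\chi\to\infty$, they lie on filaments of length at most $(1+o(1))\pi\rho/K$ per unit area, with only $o(\rho)$ bounded components per unit area. The constant $\pi$ is optimal. Voids of radius proportional to $\chi/K$ necessarily occur. We also show, in every dimension $d\ge2$, that the particles form directed chains, and we find the exact limiting angle between these chains and the axis of the potential.

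## 1 Introduction

If the Fourier transform of a pair potential is positive on a bounded set and zero elsewhere, the energy is minimized by making the collective-density variables vanish on that set. When this exclusion region is a ball about the origin, one obtains the "stealthy" ground states [1,2].

Martis *et al.* [3] took the exclusion region to be two discs placed symmetrically about the origin. Their simulations of 418 particles produced voids, then filaments for $\chi>1/2$, and finally a few nearly straight chains. They called this a collapse of dimensionality, and attributed the orientation of the filaments to a wedge in the structure factor. Similar filaments were later found for other anisotropic exclusion regions [4]. These computations exhibit particular ground states. Since the ground state is highly degenerate, they leave open whether collapse is forced and whether it survives in infinite volume.

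The rigorous results that we know of concern other properties. A gap about the origin bounds the size of holes [5] and bounds the density from below [6]. A gap anywhere implies maximal rigidity [5,7]. Alon and Kummer [8] characterize smooth periodic hypersurfaces that carry certain measures with spectrum in a cone, but there the hypersurface is part of the hypothesis.

In the present paper we derive the filaments from the exclusion region alone. The guiding idea comes from algebraic geometry, where a small finite set with the Cayley–Bacharach property lies on a curve of low degree [9–11]. Our periodic result, Theorem 2, is an instance of that principle with an explicit constant, and we prove it directly. Our main result, Theorem 1, concerns infinite aperiodic configurations, for which no algebraic curve is available. Its proof uses von Neumann dimension [12] in place of Landau's density count [13], the $L^2$ argument of Bombieri [14], and a two-sided estimate obtained by cutting the filaments with a random grid. The proof of Theorem 3 adapts the Gaussian-transform approach to Holmgren's theorem [15] and a use of the two-constants theorem familiar from [16].

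## 2 Definitions and Preliminaries

We write $\hat f(k)=\int f(r)e^{ik\cdot r}dr$ and call the support of $\hat f$ the spectrum of $f$. The two-circle potential has Fourier transform $V$ positive on
$$A=\{|k-k_0|<K\}\cup\{|k+k_0|<K\},\qquad k_0=\alpha Ke_1,\quad \alpha\ge1,$$
and zero elsewhere. For $N$ particles in a periodic square of side $L$, the energy is
$$\Phi=\frac1{2L^2}\sum_kV(k)\big(|\tilde\rho(k)|^2-N\big),\qquad \tilde\rho(k)=\sum_je^{ik\cdot r_j},$$
where $k$ runs over $\Lambda=(2\pi/L)\mathbb Z^2$. By a *ground state* we mean a configuration with $\tilde\rho=0$ on $A\cap\Lambda$. Equally spaced particles on one horizontal line have this property whenever $N\ge(\alpha+1)KL/2\pi$. In that range the ground states are exactly the minimizers of $\Phi$.

Let $m_j$ be the number of particles at the site $r_j$. By Poisson summation, the periodic extension of a ground state satisfies
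$$\sum_jm_j\varphi(r_j)=0\quad\text{for every Schwartz function }\varphi\text{ with compact spectrum in }A.\tag{1}$$
We take (1) as the definition of a ground state for infinite configurations of polynomial growth. A *ground-state ensemble* is a translation-invariant ergodic point process of density $0<\rho<\infty$ that satisfies (1) almost surely. When the structure factor exists, this says that it vanishes on $A$. We set
$$\chi=\frac{K^2}{8\pi\rho},$$
which is the large-$L$ form of the parameter used in [3].

Let $PW(\beta)$ be the space of functions in $L^2(\mathbb R^2)$ of *bandwidth* at most $\beta$, that is, with spectrum in $|k|\le\beta$. They extend to entire functions on $\mathbb C^2$ with $|f(\zeta)|\le C_fe^{\beta|\mathrm{Im}\,\zeta|}$. Let $\mathcal S(\beta)$ be the dense subspace of Schwartz functions with compact spectrum in $|k|<\beta$.

We shall use the following form of the Paley–Wiener theorem. If an entire function is bounded by a polynomial times $e^{\beta|\mathrm{Im}\,\zeta|}$, then its product with any $\eta\in\mathcal S(\varepsilon)$ lies in $\mathcal S(\beta+\varepsilon)$. The factor $\eta$ can be chosen nonzero at any given point.

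Let $J(\beta)$ consist of the functions in $PW(\beta)$ that vanish at every site. Let $X_\beta\subset\mathbb C^2$ be their common zero set, and define
$$\mathcal F_\beta=X_\beta\cap\mathbb R^2,\qquad \beta_c=\inf\{\beta:J(\beta)\neq0\}.$$
By ergodicity $\beta_c$ is not random. For $\beta>\beta_c$, the *filament set* $\mathcal F_\beta$ is a real analytic set of dimension at most one. It contains every particle and is determined by the configuration.

## 3 Mathematical methods

### 3.1 Dimension per unit area

Let $Y\subset\mathbb C^2$ be a locally finite random set whose law, jointly with that of the configuration, is invariant under real translations. Let $\rho_Y\le\infty$ be the mean number of its points with real part in the unit square $\square$.

Give $Y$ positive weights $m$, covariant under translation, such that functions in $\mathcal S(\beta)$ restrict to elements of $\ell^2(Y,m)$. Such weights exist: take $e^{-|\mathrm{Im}\,p|^2}$ divided by the number of points of $Y$ within distance 1 of $p$. For the particle sites we use the multiplicities.

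Let $W$ be a covariant random closed subspace of $L^2(\mathbb R^2)\oplus\ell^2(Y,m)$, with orthogonal projection $P_W$. Put
$$\dim W=\mathbb E\,\|1_\square P_W\|_{HS}^2,$$
where $1_\square$ restricts to points with real part in $\square$. This quantity is additive over orthogonal sums and vanishes only if $W=0$ almost surely. Moreover,
$$\dim PW(\beta)=\frac{\beta^2}{4\pi},\qquad\dim\ell^2(Y,m)=\rho_Y.$$
For a covariant bounded operator $T$, stationarity gives
$$\mathbb E\|1_\square T\|_{HS}^2=\sum_{z\in\mathbb Z^2}\mathbb E\|1_\square T1_{\square+z}\|_{HS}^2=\sum_{z\in\mathbb Z^2}\mathbb E\|1_{\square-z}T1_\square\|_{HS}^2=\mathbb E\|T1_\square\|_{HS}^2.$$
Applied to the partial isometry in the polar decomposition of an operator $T$ defined on $W$, this yields the rank–nullity formula
$$\dim W=\dim\ker T+\dim\overline{\mathrm{ran}\,T}.\tag2$$
The subspaces used below arise from countably many measurable vectors by closed spans, complements, kernels and ranges, so they are measurable.

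Let $J_Y(\beta)$ be the subspace of $PW(\beta)$ vanishing on $Y$. Let $V_Y(\beta)$ be the closure in $\ell^2(Y,m)$ of the restrictions of $\mathcal S(\beta)$. The number of conditions imposed by $Y$ per unit area is
$$c_Y(\beta)=\frac{\beta^2}{4\pi}-\dim J_Y(\beta).$$

**Lemma 1.** *We have $c_Y(\beta)=\dim V_Y(\beta)\le\rho_Y$. Equality holds if, for each $p\in Y$, some function in $\mathcal S(\beta)$ vanishes on $Y\setminus\{p\}$ but not at $p$.*

*Proof.* Let $\mathcal G$ be the space of all pairs $(f,f|_Y)$ in $PW(\beta)\oplus\ell^2(Y,m)$. It is closed because point evaluations are continuous. Let $\mathcal G_0$ be the closure of the pairs with $f\in\mathcal S(\beta)$.

On both spaces the first projection is injective with dense range in $PW(\beta)$. By (2), both have dimension $\beta^2/4\pi$, so they coincide. The second projection has kernel $J_Y(\beta)\oplus0$ and dense range in $V_Y(\beta)$. Apply (2) again. Under the last hypothesis, $V_Y(\beta)$ is all of $\ell^2(Y,m)$. ∎

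When $Y$ is the set of sites we drop the subscript. Note that $J(\beta)\ne0$ almost surely as soon as $c(\beta)<\beta^2/4\pi$. In particular, every ergodic ensemble, ground state or not, has $\beta_c\le\sqrt{4\pi\rho}$. This is the value given by counting parameters.

### 3.2 Isolated zeros

**Lemma 2.** *Let $X$ be the common zero set of a family of entire functions on $\mathbb C^2$ satisfying $|f(\zeta)|\le C_fe^{b|\mathrm{Im}\,\zeta|}$. If $p$ is an isolated point of $X$ and $\beta>2b$, then some function in $\mathcal S(\beta)$ vanishes on $X\setminus\{p\}$ but not at $p$.*

*Proof.* Take a smooth cutoff $\psi$ that equals 1 near $p$ and whose compact support meets $X$ only at $p$. By compactness, finitely many functions $f_i$ of the family have no common zero on the support of $\bar\partial\psi$. Put $H=\sum|f_i|^2$, so that $2\log H$ is plurisubharmonic. Hörmander's theorem [17, Theorem 4.4.2] gives $u$ with
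$$\bar\partial u=\bar\partial\psi,\qquad\int|u|^2H^{-2}(1+|\zeta|^2)^{-2}\le\int|\bar\partial\psi|^2H^{-2}<\infty.$$
Near any $q\in X$, the function $u$ is holomorphic and $H^{-2}\ge c|\zeta-q|^{-4}$. This weight is not locally integrable in $\mathbb C^2$, so $u(q)=0$.

Thus $g=\psi-u$ is entire, equals 1 at $p$, and vanishes on the rest of $X$. The integral bound and the mean value inequality give $|g(\zeta)|\le C(1+|\zeta|)^2e^{2b|\mathrm{Im}\,\zeta|}$. Multiply $g$ by a suitable $\eta\in\mathcal S(\beta-2b)$. ∎

**Lemma 3.** *Let $F\ge0$ be a stationary random function on $\mathbb R^2$ that extends to a nonzero entire function with $|F(\zeta)|\le Ce^{2\beta|\mathrm{Im}\,\zeta|}$. Then the mean number of connected components of $\{F=0\}$ contained in an open square is at most $4\beta^2/\pi$ times its area.*

*Proof.* By the theorems of Sard and Fubini, there is a sequence of vectors $t\to0$ that are almost surely regular values of $\nabla F$. The real solutions of $\nabla F=t$ form a stationary set $Y_t$. Each of them is isolated among the complex solutions. Lemma 2 with $b=2\beta$, together with Lemma 1, gives $\rho_{Y_t}\le(4\beta)^2/4\pi$.

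Components of $\{F=0\}$ inside the square are compact. Any finite number of them have disjoint neighborhoods in the square with $F>0$ on the boundaries. For small $t$, each neighborhood contains a local minimum of $F(r)-t\cdot r$, hence a point of $Y_t$. Fatou's lemma completes the proof. ∎

## 4 Two-circle directional potential

### 4.1 Infinite volume

**Theorem 1.** *Every ground-state ensemble has the following properties.*

*(a) If $\chi>1/2$, then $\beta_c<\sqrt{4\pi\rho}$. If $\chi>1$, then $\beta_c\le K/(2\sqrt\chi)$. If $\chi>4$, then*
$$\beta_c\le\frac{K/\chi}{1+\sqrt{1-4/\chi}}.\tag3$$

*(b) If $\chi>1$ and $\beta>\beta_c$, the mean length of $\mathcal F_\beta$ per unit area satisfies*
$$\ell_\beta\le\frac{\beta}{\beta-\beta_c}\cdot\frac{\pi\rho}{K-2\beta_c}.\tag4$$
*The mean number of components of $\mathcal F_\beta$ contained in an open square is at most $4\beta^2/\pi$ times its area.*

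*(c) Almost surely there are empty discs of every radius less than $\pi/(2\beta_c)$.*

For large $\chi$, take $\beta=K\chi^{-2/3}$. All particles then lie on filaments of length at most $(1+O(\chi^{-1/3}))\pi\rho/K$ per unit area, with at most $32\chi^{-1/3}$ bounded components per particle. The second bound excludes the trivial alternative of an isolated point or a small loop at each particle.

The voids have radius at least $(\pi-o(1))\chi/K$. By comparison, the mean spacing $\rho^{-1/2}$ is only of order $\sqrt\chi/K$.

### 4.2 Periodic cells

**Theorem 2.** *Let $\chi>1$. Every ground state in a periodic square of any side $L$ lies on the zero set of a nonzero real trigonometric polynomial $G$, of period $2L$ and bandwidth at most*
$$\beta_0=\frac{\pi K}4\Big(1-\sqrt{1-1/\chi}\Big).$$
*The length of this zero set per unit area is at most*
$$\frac{2\pi\rho/K}{1+\sqrt{1-1/\chi}}.$$
*It has at most $4\beta_0^2/\pi$ bounded components per unit area, and the configuration has an empty open disc of radius $\pi/(2\beta_0)$.*

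### 4.3 Direction of the filaments

The next result holds for all $\chi$ and in every dimension $d\ge2$, with $A$ a union of two balls. For $d=3$ it applies to the two-sphere potential, for which [3] reported preliminary evidence of directed filaments.

**Theorem 3.** *Let $\theta_0=\arccos(1/\alpha)$ and $\theta_0<\theta<\pi/2$. There is a constant $C=C(d,\alpha,\theta)$ with the following property. Suppose that a ground state has at most $\nu$ particles in every ball of radius $1/K$. Then for each site $r$ there is a site $r'$ with*
$$\frac1K\le(r'-r)\cdot e_1\le\frac{C\log(2\nu)}K,\qquad\angle(r'-r,e_1)\le\theta.$$
*The same holds with $-e_1$ in place of $e_1$. Thus every particle belongs to a two-sided infinite directed chain. The angle $\theta_0$ cannot be lowered.*

Theorems 1 and 2 are proved in Sec. 5, and Theorem 3 in the Appendix. Sharpness is shown in Sec. 6.2.

## 5 Two-circle potential: derivation of the collapse

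### 5.1 Consequences of the exclusion region

**Lemma 4.** *If $\beta_1+\beta_2\le K$, then*
$$c(\beta_1)+c(\beta_2)\le\rho.\tag5$$
*If $\beta_c<b<K/2$, then every site lies on the union $\Gamma$ of the one-dimensional components of the complex analytic set $X_b$.*

*Proof.* For $f\in\mathcal S(\beta_1)$ and $g\in\mathcal S(\beta_2)$, the function $e^{-ik_0\cdot r}f\bar g$ has compact spectrum in $A$. Let $U$ denote multiplication by $e^{-ik_0\cdot r}$. By (1), the spaces $UV(\beta_1)$ and $V(\beta_2)$ are orthogonal. A translation changes $U$ only by a constant phase, so $UV(\beta_1)$ is covariant and has the same dimension as $V(\beta_1)$. Lemma 1 gives (5).

A site $p\notin\Gamma$ would be isolated in $X_b$. Lemma 2 would then give $g\in\mathcal S(K)$ vanishing at every site except $p$. The function $e^{-ik_0\cdot r}g$ would violate (1). ∎

### 5.2 Cutting the filaments with a random grid

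Let $\beta>\beta_c$ and let $v$ be a real unit vector. Define $\tau_\beta(v)$ as the mean number of distinct $\lambda\in\mathbb C$ with $0\le\mathrm{Re}\,\lambda<1$ and $\lambda v\in X_\beta$. Let $\tau_\beta$ be its average over directions. These counts include all real crossings, so the Cauchy–Crofton formula gives
$$\ell_\beta\le\frac\pi2\,\tau_\beta.\tag6$$

**Lemma 5.** *For $\beta>\beta_c$ and $\beta_c<b<K/2$,*
$$\tfrac12(\beta-\beta_c)\,\tau_\beta\le c(\beta)\le\tfrac12\beta\,\tau_b.\tag7$$
*The upper bound holds for every $\beta>0$.*

*Proof.* **The grid.** Fix $R>0$, a large integer $n$, and an angle $\vartheta$. Let $u_i$ be the unit vector at angle $\vartheta+\pi i/n$, for $i=1,\dots,n$, and let $v_i$ be a unit vector perpendicular to it. Put
$$\sigma(\zeta)=\prod_{i=1}^n\sin(a\,u_i\cdot\zeta-t_i),\qquad a=\frac{\pi R}{2n}.$$
The phases $t_i$ are uniform modulo $2\pi$ and independent of one another and of the configuration. The growth of $\sigma$ is governed by
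$$h(y)=a\sum_i|u_i\cdot y|,$$
and $h(y)/|y|\to R$ uniformly as $n\to\infty$.

The zero set of $\sigma$ consists of $n$ families of parallel complex lines, each family with spacing $\pi/a$. Let $X$ be a fixed proper analytic subset of $\mathbb C^2$. For almost all phases, these lines meet $X$ only transversally, at regular points of its one-dimensional part, and no point of $X$ lies on two lines. Indeed, each requirement excludes only countably many values of one phase when the other phases are fixed.

Consequently $Y=X_\beta\cap\{\sigma=0\}$ is stationary and locally finite, with density $(a/\pi)\sum_i\tau_\beta(v_i)$. The average of this density over $\vartheta$ is
$$R\,\tau_\beta/2.\tag8$$

**Lower bound.** Choose $\beta'>\beta_c$ and $R$ with $R+\beta'<\beta$, and take $n$ large. Fix a nonzero $f_0\in J(\beta')$. It vanishes on $X_\beta$, and almost surely it does not vanish identically on any grid line.

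Let $p\in Y$ lie on the line $u_i\cdot\zeta=s$. Divide the function $\lambda\mapsto f_0(su_i+\lambda v_i)$ by the full power of $\lambda-v_i\cdot p$ that divides it, and call the quotient $g(\lambda)$. The entire function
$$g(v_i\cdot\zeta)\,\frac{\sigma(\zeta)}{u_i\cdot\zeta-s}$$
is nonzero at $p$. Its second factor vanishes on all other grid lines. Its first factor vanishes at the remaining points of $Y$ on the line through $p$.

This function is bounded by $C\exp(\beta'|\mathrm{Im}\,\zeta|+h(\mathrm{Im}\,\zeta))$. After multiplication by a suitable $\eta$, it therefore lies in $\mathcal S(\beta)$. Lemma 1 gives $\rho_Y=c_Y(\beta)$.

Since $Y\subset X_\beta$, we have $J(\beta)\subset J_Y(\beta)$, and hence $\rho_Y\le c(\beta)$. Average over $\vartheta$, use (8), and let $R\to\beta-\beta_c$.

**Upper bound.** Now take $R>\beta$ and $Y=X_b\cap\{\sigma=0\}$. Choose $\varepsilon>0$ and $n$ so that $h(y)\ge(\beta+\varepsilon)|y|$. We claim that, almost surely, every $f\in J_Y(\beta)$ vanishes on $\Gamma$.

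The curve $\Gamma$ lies in the zero set of a nonzero function of exponential type. By Jensen's formula, its area in a ball of radius $T$ about the origin is $O(T^3)$ [18]. Also, $|\sin(x+iy)|\ge c\,e^{|y|}|\sin x|$ and $|\sin x|^{-1/2}$ is locally integrable. The average of $(e^{h(\mathrm{Im}\,\zeta)}/|\sigma(\zeta)|)^{1/2}$ over the phases is therefore bounded uniformly in $\zeta$. By Fubini's theorem, for almost all phases,
$$\int_\Gamma(1+|\zeta|)^{-5}\left(\frac{e^{h(\mathrm{Im}\,\zeta)}}{|\sigma(\zeta)|}\right)^{1/2}dA<\infty.\tag9$$
The exceptional set of phases does not depend on $f$.

Let $f\in J_Y(\beta)$ and $\eta\in\mathcal S(\varepsilon)$. Then
$$|f\eta|\le C(1+|\zeta|)^{-10}e^{h(\mathrm{Im}\,\zeta)}.$$
The zeros of $\sigma$ on $\Gamma$ are simple, lie at regular points, and are zeros of $f$. Thus $q=f\eta/\sigma$ is holomorphic on $\Gamma$. By (9), the subharmonic function $|q|^{1/2}$ is integrable on $\Gamma$.

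Nonnegative subharmonic functions on a complex curve obey the mean value inequality, a consequence of Lelong's monotonicity in the form given in [19]. At every regular point $\zeta_0$ of $\Gamma$ it reads
$$|q(\zeta_0)|^{1/2}\le\frac1{\pi T^2}\int_{\Gamma\cap B(\zeta_0,T)}|q|^{1/2}dA.$$
Letting $T\to\infty$ gives $q=0$. Since $\eta$ was arbitrary, $f$ vanishes on $\Gamma$, as claimed.

By Lemma 4, $\Gamma$ contains all sites. Hence $J_Y(\beta)\subset J(\beta)$, and
$$c(\beta)\le c_Y(\beta)\le\rho_Y.$$
Average over $\vartheta$ and let $R\to\beta$. ∎

### 5.3 Proof of Theorem 1

(a) Let $\chi>1/2$, so that $\beta_*=\sqrt{4\pi\rho}<K$. Suppose that $\beta_c\ge\beta_*$. Then $c(\beta)=\beta^2/4\pi$ for $\beta<\beta_*$. Taking $\beta_2=\frac12\min(\beta_*,K-\beta_*)$ and $\beta_1\uparrow\beta_*$ contradicts (5).

Next, (5) gives $c(\beta)\le\rho/2$ for $\beta\le K/2$. For $\chi>1$ it follows that
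$$\beta_c\le\sqrt{2\pi\rho}=\frac K{2\sqrt\chi}<\frac K2.$$

Fix $b$ with $\beta_c<b<K/2$. The lower bound in (7), at $\beta=b$, gives
$$\tau_b\le\frac\rho{b-\beta_c}.\tag{10}$$
The upper bound in (7) shows that $c(\beta)<\beta^2/4\pi$ once $\beta>2\pi\tau_b$. Hence $\beta_c\le2\pi\tau_b$. Combining this with (10) and letting $b\to K/2$, we obtain
$$\beta_c\Big(\frac K2-\beta_c\Big)\le2\pi\rho=\frac{K^2}{4\chi}.$$
For $\chi>4$ we already know that $\beta_c<K/4$. So $\beta_c$ is at most the smaller root of this quadratic, which is (3).

(b) By (6), (7) and (10),
$$\ell_\beta\le\frac\pi2\cdot\frac\beta{\beta-\beta_c}\cdot\frac\rho{b-\beta_c}.$$
Letting $b\to K/2$ gives (4).

Let $(f_n)$ be an orthonormal basis of $J(\beta)$ and put
$$F(\zeta)=\sum_nf_n(\zeta)\overline{f_n(\bar\zeta)}.$$
This function does not depend on the basis, so it is stationary. On $\mathbb R^2$ it is nonnegative, with zero set $\mathcal F_\beta$. Bessel's inequality in $PW(\beta)$ gives $|F|\le Ce^{2\beta|\mathrm{Im}\,\zeta|}$. Lemma 3 applies.

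(c) For $\beta>\beta_c$, the space $J(\beta)$ contains a nonzero real function $f$. Its modulus attains a maximum $M$. On each line through a maximum point, the Bernstein–Szegő inequality $f'^2+\beta^2f^2\le\beta^2M^2$ holds [20, Ch. 11]. Hence $f$ has no zero at distance less than $\pi/(2\beta)$ from that point. ∎

### 5.4 Proof of Theorem 2

Fix $b$ with $\sqrt{2\pi\rho}<b<K/2$. For $q\in\mathbb R^2/\Lambda$, let $E_q$ be the span of the functions $e^{-ik\cdot r}$ with $k\in q+\Lambda$ and $|k|<b$. Let $I_q\subset E_q$ be the subspace vanishing at all sites. In this subsection dimensions are the ordinary ones.

If $f\in E_q$ and $g\in E_{q+k_0}$, then the frequencies of $e^{-ik_0\cdot r}f\bar g$ lie in $A\cap\Lambda$. As in Lemma 4, the restrictions of $E_q$ and $E_{q+k_0}$ to the sites of one cell have dimensions adding up to at most $N$. Averaging over $q$ gives
$$\langle\dim I_q\rangle\ge\frac{L^2}{(2\pi)^2}\big(\pi b^2-2\pi^2\rho\big)>0.\tag{11}$$

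Each element of $I_q$ is a plane wave times a Laurent polynomial in the variables $e^{2\pi ix/L}$ and $e^{2\pi iy/L}$. Let $G$ be the greatest common divisor of all these polynomials. Their common zero set in $\mathbb C^2$ is $\{G=0\}$ together with isolated points. By Lemma 2 and (1), no site is such an isolated point. So $G$ vanishes at every site.

Let $Q$ be the convex hull of the frequencies of $G$, and put
$$S=\{k:\ k+Q\subset\{|k'|<b\}\}.$$
These convex hulls add under multiplication. For $f\in I_q$, the frequencies of $f/G$ therefore lie in $S\cap(q+\Lambda)$. Hence $\langle\dim I_q\rangle\le L^2|S|/(2\pi)^2$, and (11) gives $|S|\ge\pi b^2-2\pi^2\rho$.

Perimeter is monotone and additive on planar convex sets. The isoperimetric inequality now yields
$$\mathrm{per}\,Q\le2\pi b-\mathrm{per}\,S\le2\pi\big(b-\sqrt{b^2-2\pi\rho}\big).$$
Only finitely many polygons $Q$ can occur, up to translation, as $b\to K/2$. For one of them,
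$$\mathrm{per}\,Q\le\pi K\big(1-\sqrt{1-1/\chi}\big)=4\beta_0.$$

The family of spaces $I_q$ is invariant under complex conjugation. After multiplication by a constant and a plane wave with frequency in $\Lambda/2$, we may thus assume that $G$ is real and $Q=-Q$. Its bandwidth is then at most $\mathrm{per}\,Q/4\le\beta_0$.

On a line of direction $v$ not contained in $\{G=0\}$, the zeros of $G$ have density at most the width of $Q$ along $v$ divided by $2\pi$. The mean width of $Q$ is $\mathrm{per}\,Q/\pi$. By the Cauchy–Crofton formula, the length per unit area is at most $\mathrm{per}\,Q/4\pi$, which is the stated bound.

Finally, apply Lemma 3 to a uniformly translated copy of $G^2$, and apply the argument for Theorem 1(c) to $G$. ∎

## 6 Discussion

### 6.1 Disordered ground states

A chain of particles with spacing $s$ along a unit vector $v$ has its Fourier transform supported on the lines $k\cdot v\in(2\pi/s)\mathbb Z$. Horizontal chains with $s\le2\pi/((\alpha+1)K)$ therefore satisfy (1).

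Place such chains at the points of a Poisson process on the vertical axis, with independent uniform offsets. This gives a disordered ground-state ensemble for every $\chi>0$. The largest value $\chi\approx0.74$ reached in [3] is thus no barrier, and our theorems are not vacuous for any $\chi$.

### 6.2 Ordered ground states

Choose $v$ at angle $\theta_0$ to $e_1$, so that $v\cdot k_0=K$, and take $s=\pi/K$. The two discs lie in the strips $0<\pm k\cdot v<2K$. Parallel chains at any spacing $D$ therefore form a ground state, with
$$\rho=\frac K{\pi D},\qquad D=\frac{8\chi}K.$$
A function of bandwidth less than $K$ that vanishes at these particles vanishes on the lines carrying them, by the sampling theorem. If it is nonzero, its bandwidth is at least $\pi/D$. For large $\chi$ and $\beta_c<\beta<K$, it follows that
$$\ell_\beta\ge\frac{\pi\rho}K,\qquad\beta_c\ge\frac{\pi K}{8\chi}.$$
The largest void has radius $(4+o(1))\chi/K$. This example has three consequences.

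1. The length $\pi\rho/K$ in Theorem 1 is asymptotically optimal for every $\alpha\ge1$. The bandwidth and void radius in that theorem are optimal up to a factor $4/\pi+o(1)$.
2. If $v$ is a rational direction, as for $\alpha=1$ or $\alpha=\sqrt2$, the example fits periodic squares with arbitrarily large $\chi$. The bandwidth, length and void radius in Theorem 2 are then all optimal up to a factor $1+O(1/\chi)$.
3. As $D\to\infty$, the number $\nu$ stays bounded, while all nearby particles lie in the directions $\pm v$. So $\theta_0$ cannot be lowered in Theorem 3. The same construction works in any dimension.

For the values $\alpha=1.4548$ and $\alpha=1.1384$ simulated in [3], $\theta_0$ is about $47^\circ$ and $29^\circ$.

### 6.3 Sinusoidal chains

The filaments need not be straight. The following example is of the type constructed in [8,21]. Let $\alpha>1$, $0<\epsilon<1$ and $0<p\le q\tan\theta_0$. Place a particle at each solution of
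$$x\in\frac\pi{\alpha K}\mathbb Z,\qquad\cos qy=\epsilon\cos px.$$
The Fourier transform in $y$ is supported at the points $k_y=mq$, $m\in\mathbb Z$. Its coefficients are proportional to $T_{|m|}(\epsilon\cos px)$, where $T_{|m|}$ is a Chebyshev polynomial.

The spectrum therefore lies in the wedges $|k_x-2\alpha Kj|\le(p/q)|k_y|$, $j\in\mathbb Z$, which miss $A$. These wavy chains are exact ground states. They have $\chi=\pi K/(8\alpha q)$, which is arbitrarily large for small $q$.

## 7 Concluding Remarks

The collapse of dimensionality is forced by the exclusion region, and it persists in infinite volume without any assumption of order. The bandwidth needed to pass a curve through all particles is below the parameter-counting value for every $\chi>1/2$, the range in which filaments appeared in [3]. For large $\chi$ it is smaller than that value by a factor of order $\sqrt\chi$.

Our quantitative bounds on length concern $\chi>1$, beyond the simulated range. Within that range, a collapse onto a few chains cannot hold for all ground states and all $\alpha$. For $\alpha=1$ and $\chi=\pi/4$, the square lattice with its diagonal along $e_1$ is a ground state. The optimal asymptotic constant in (3), which lies between $\pi/8$ and $1/2$, remains open. So does an analog of Theorem 1 in three dimensions.

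## Appendix: Proof of Theorem 3

Set $K=1$ and fix $\gamma$ with $\cot\theta<\gamma<\cot\theta_0$. Call a unit vector $e$ *admissible* if its angle to $e_1$ is at most $\arctan\gamma$. Constants below depend only on $d$, $\alpha$ and $\theta$.

### A.1 Large voids cannot touch a particle head on

We claim that there is $s=C\log(2\nu)\ge1$ such that, for every site $p$ and admissible $e$, the open ball $B(p+se,s)$ contains a site.

Suppose that this ball is empty for some $s\ge1$, and put $p=0$. Then every site satisfies $|r_j|^2\ge2s\,e\cdot r_j$. Consider the entire function
$$W(\lambda)=\sum_jm_j\exp\big(-|r_j|^2/s-i\lambda\,e\cdot r_j\big).$$
On the strip $0\le\mathrm{Im}\,\lambda\le1$,
$$|W(\lambda)|\le\sum_jm_je^{-|r_j|^2/2s}\le C\nu s^{d/2}.$$
All terms of $W(i/2)$ are positive and one is at least 1, so $W(i/2)\ge1$.

Put $\delta=(1-\alpha\sin\arctan\gamma)/3>0$ and $\lambda_0=\alpha\,e\cdot e_1$. For real $\lambda$ with $|\lambda-\lambda_0|\le\delta$, the closed ball of radius $\delta$ about $\lambda e$ lies in $A$.

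Use a fixed smooth Fourier cutoff to write $e^{-|r|^2/s}=g_1+g_2$, where $g_1$ has spectrum in $|k|\le\delta$ and $\hat g_2$ vanishes for $|k|\le\delta/2$. The transform of the Gaussian is $(\pi s)^{d/2}e^{-s|k|^2/4}$. Integration by parts therefore gives
$$|g_2(r)|\le Ce^{-cs}(1+|r|)^{-d-1}.$$
By (1), $g_1$ contributes nothing to $W$ on the segment $|\lambda-\lambda_0|\le\delta$. Thus $|W|\le C\nu e^{-cs}$ there.

Since $|\lambda_0|\le\alpha$, the harmonic measure of this segment in the strip, seen from $i/2$, is at least a constant $\omega>0$. The two-constants theorem gives
$$1\le C\nu s^{d/2}e^{-c\omega s}.$$
This fails for $s=C'\log(2\nu)$ with $C'$ large, which proves the claim.

### A.2 Construction of the chain

Put the given site at the origin, write $r=(x,r_\perp)$, and define
$$\psi(r)=x-\gamma\sqrt{|r_\perp|^2+\gamma^2s^2}.$$
Then $|\nabla\psi|\ge1$, the direction of $\nabla\psi$ is admissible, and the Hessian of $\psi$ is at least $-1/s$.

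At a site $p$, apply the claim with $e=\nabla\psi(p)/|\nabla\psi(p)|$. It gives a site $p+z$ with $|z|^2<2s\,e\cdot z$. Hence $|z|<2s$ and
$$\psi(p+z)-\psi(p)\ge e\cdot z-\frac{|z|^2}{2s}>0.$$
Iterating from the origin produces infinitely many distinct sites, with steps shorter than $2s$. They all satisfy $\psi\ge\psi(0)$, and therefore
$$x\ge0,\qquad|r_\perp|\le x/\gamma+\gamma s.$$
By local finiteness, their $x$-coordinates are unbounded.

Since $1/\gamma<\tan\theta$, there is $C_1\ge1$ such that the part of this region with $x\ge C_1s$ lies in the cone of half-angle $\theta$ about $e_1$. The first site of the sequence with $x\ge C_1s$ has $x\le(C_1+2)s$, and we take it as $r'$. Reflection through the origin gives the statement for $-e_1$. ∎
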